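\documentclass[11pt,oneside]{amsart}
\usepackage{geometry,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\C}{\mathbf{C}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\HS}{\mathrm{H.S.}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\fix}{\operatorname{fix}}
\newcommand{\Rect}{\operatorname{Rect}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[A short proof of a spectral gap for random covers]
{A short proof of the explicit spectral gap for random covers of Riemann surfaces}
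\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a non-elementary convex co-compact hyperbolic surface of infinite
area whose limit set has dimension $\delta$. Magee and Naud proved that, for
fixed $\sigma_0>\frac34\delta$ and $H>0$, a random cover of $X$ of large degree
is unlikely to have a new resonance $s$ with $\Re s\geq\sigma_0$ and
$|\Im s|\leq H$. We give a short proof of this theorem, with an explicit bound on
the probability. Once resonances are expressed through a transfer operator, the
proof needs only Cauchy's integral formula and two elementary lemmas on words in
a free group, both proved here.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is the spectral gap of a random cover of a hyperbolic
surface. The model comes from graph theory, where $r$ independent uniform
permutations of $[n]=\{1,\dots,n\}$ define a random $2r$-regular graph.
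Broder and Shamir \cite{BS} showed by an elementary argument that the second
eigenvalue of this graph is typically $O(r^{3/4})$. The sharp bound
$2\sqrt{2r-1}+o(1)$, due to Friedman \cite{Fri08}, lies much deeper. Our aim is
to show that the exponent $\frac34$ is about as easy to reach for surfaces as
it is for graphs.

Fix a connected, non-elementary, non-compact, convex co-compact hyperbolic
surface $X=\Gamma\backslash\HH$. The group $\Gamma$ is free, and its limit set
has Hausdorff dimension $\delta\in(0,1)$. Choose a homomorphism
$\phi_n:\Gamma\to S_n$ uniformly at random and form the degree $n$ cover
\[
X_n=\Gamma\backslash(\HH\times[n]),\qquad
\gamma\cdot(z,j)=(\gamma z,\phi_n(\gamma)j),
\]
which need not be connected. An event holds \emph{asymptotically almost surely}
(a.a.s.) if its probability tends to $1$ as $n\to\infty$.

For $Y=X$ or $X_n$, the resolvent
$(\Delta_Y-s(1-s))^{-1}:C_0^\infty(Y)\to C^\infty(Y)$ continues meromorphically
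from $\Re s>\frac12$ to $\C$; see \cite{Bor}. Its poles are the
\emph{resonances} of $Y$. We call $s$ a \emph{new resonance} of $X_n$ if its
multiplicities as a resonance of $X_n$ and of $X$ differ. Put
\[
\Rect(\sigma_0,H)=\{\,s\in\C:\ \sigma_0\leq\Re s\leq\delta,\ |\Im s|\leq H\,\}.
\]

\begin{thm}\label{thm:main}
Let $\sigma_0\in(\frac34\delta,\delta)$ and $\epsilon>0$. There is
$C=C(\Gamma,\sigma_0,\epsilon)$ such that for all $n\geq2$ and $H>0$,
\[
\Prob\big(X_n\text{ has a new resonance in }\Rect(\sigma_0,H)\big)
\leq C\,e^{2\pi H}\,n^{3-\frac{4\sigma_0}{\delta}+\epsilon}.
\]
In particular, for fixed $H$, a.a.s.\ $X_n$ and $X$ have the same resonances in
$\Rect(\sigma_0,H)$, with the same multiplicities.
\end{thm}

The last assertion is the main theorem of Magee and Naud
\cite[Thm.~1.8]{MN20}. (We use the numbering of the arXiv version.) It contains
their theorem on eigenvalues \cite[Thm.~1.1]{MN20}:

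\begin{cor}\label{cor:L2}
If $\delta>\frac12$ and $\sigma_0\in(\frac34\delta,\delta)$, then a.a.s.\ the
spectra of $\Delta_{X_n}$ and $\Delta_X$ agree in
$[\delta(1-\delta),\sigma_0(1-\sigma_0)]$, with multiplicities.
\end{cor}

\begin{rem}
The explicit bound is a by-product of the proof. It allows $H$ to grow like a
small multiple of $\log n$. Magee and Naud also obtain a resonance-free strip at
high frequency for all finite covers \cite[Thm.~1.10]{MN20}. That is a separate,
deterministic result, which we neither use nor reprove.
\end{rem}

\subsection{Prior work}

\textbf{The proof of Magee and Naud.} The closest work is \cite{MN20}, and we
keep its strategy: iterate a transfer operator until all branches contract by
about $n^{-2/\delta}$, take the second moment of a Hilbert--Schmidt norm, and
treat proper powers separately. Stopping the iteration at a fixed scale is an
idea of Bourgain--Dyatlov \cite{BD} and Dyatlov--Zworski \cite{DZ}. To carry out
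the strategy, \cite{MN20} uses distortion and pressure estimates, Puder's
two-sided bounds for word maps \cite{Pud}, a weighted count of proper powers, and
Jensen's formula for an auxiliary Fredholm determinant, which has to be bounded
from above and from below.

\textbf{Strong convergence.} The threshold $\frac34\delta$ was later lowered to
$\frac12\delta$ by Magee and Naud \cite{MN21} and by Calder\'on, Magee and Naud
\cite{CMN}; see \cite{MoN} for a survey. The first paper adapts the method of
Bordenave and Collins \cite{BC}. The second combines their strong convergence
theorem with a norm inequality of Buchholz. Strong convergence now has a shorter
proof, by Chen, Garza-Vargas, Tropp and van Handel \cite{CGTV}, but it is a
substantial theorem that contains Friedman's. We use nothing of this kind, and we
do not reach $\frac12\delta$. As in \cite{MN21,CMN}, we exclude resonances by a
norm bound rather than by counting zeros.

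\textbf{Random graphs.} Lemma \ref{lem:BS} and the idea of its proof are due to
Broder and Shamir \cite{BS}. Counting proper powers is a standard step in the
trace method for graphs; see \cite{BS,Fri03,LiP}.

\subsection{Overview of the proof and paper organization}

Section \ref{sec:prelim} states the background that we quote. All of it is
standard and deterministic, and no result of \cite{MN20} is used. Four
observations shorten the rest.
\begin{itemize}
\item We measure a word by its matrix norm. One derivative estimate
(\S\ref{sec:deriv}) then replaces the distortion and pressure estimates.
\item By Cauchy's formula, a new resonance at $s$ forces an explicit kernel
$K_s$ to have norm at least $1$ (\S\ref{sec:transfer}). The kernel is holomorphic
in $s$, so the mean value inequality handles all $s$ at once
(\S\ref{sec:proof}). This replaces the auxiliary determinant and Jensen's formula.
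\item Each value of $K_s$ is a combination of permutations with scalar
coefficients, and these can be split into nonnegative parts. So an \emph{upper}
bound on the expected number of fixed points suffices, and this is elementary
(\S\ref{subsec:trace}).
\item A proper power can be read off from the first half of its reduced word.
This counts the exceptional pairs of words in a few lines
(\S\ref{subsec:powers}). They are so few that the trivial bound suffices for them.
\end{itemize}

\subsection{Notation}

The letter $C$ denotes a positive constant that may change from line to line. It
may depend on $\Gamma$, $\sigma_0$ and $\epsilon$, but on nothing else unless
indicated.

\section{Preliminaries}\label{sec:prelim}

\subsection{Words and Schottky groups}

By a theorem of Button \cite{But}, we may assume that $\Gamma$ has the following
form. There is a set $\A\subset\Gamma$, consisting of a free basis and its
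inverses, and there are open discs $D_a\subset\C$ for $a\in\A$, centered on $\R$
and with disjoint closures, such that
\[
a(\hat\C\setminus D_{a^{-1}})=\overline{D_a}.
\]
Let $\D=\bigcup_aD_a$. We identify $\gamma\in\Gamma$ with its reduced word in
$\A$, of length $|\gamma|$. If $\gamma=a_1\cdots a_k$ with $k\geq1$ and $b\in\A$,
then $\gamma\to b$ means $b\neq a_k^{-1}$. Applying the letters one at a time
gives
\begin{equation}\label{eq:pingpong}
\gamma(\infty)\in\overline{D_{a_1}},\qquad
\gamma^{-1}(\infty)\in\overline{D_{a_k^{-1}}},\qquad
\gamma(\overline{D_b})\subset D_{a_1}\cap E\quad\text{if }\gamma\to b,
\end{equation}
where $E=\bigcup_{a\to b}a(\overline{D_b})$, the union over pairs of letters, is
a compact subset of $\D$.

Let $\|\gamma\|$ be the operator norm of $\gamma$ as a matrix in
$\mathrm{SL}_2(\R)$, so that $\|\gamma\|^2=e^{\operatorname{dist}(i,\gamma i)}$.
For $\eta>0$, $R\geq1$ and $\gamma\in\Gamma$ we have
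\begin{equation}\label{eq:growth}
\#\{g\in\Gamma:\|g\|^2\leq R\}\leq C_\eta R^{\delta+\eta},
\qquad |\gamma|\leq C(1+\log\|\gamma\|).
\end{equation}
The first bound holds because the Poincar\'e series $\sum_g\|g\|^{-2\sigma}$
converges for $\sigma>\delta$ \cite{Pat,Sul}. The second is the \v{S}varc--Milnor
lemma \cite[Prop.~I.8.19]{BH} for the co-compact action of $\Gamma$ on the convex
hull of its limit set.

\subsection{Representations and transfer operators}

Let $V\subset\C^n$ be the space of vectors whose coordinates sum to zero, and let
$\rho(\gamma)$ be the restriction to $V$ of the permutation matrix of
$\phi_n(\gamma)$. If $\fix(\gamma)$ denotes the number of fixed points of
$\phi_n(\gamma)$, then
\begin{equation}\label{eq:char}
\Tr\rho(\gamma)=\fix(\gamma)-1.
\end{equation}

Suppose that $\gamma\to b$, and let $(c,d)$ be the bottom row of $\gamma$. Then
$\gamma'(x)=c^{-2}(x-p)^{-2}$, where $p=\gamma^{-1}(\infty)$ is real and lies
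outside $\overline{D_b}$. So $\gamma'(x)\notin(-\infty,0]$ for $x$ in a
neighborhood of $\overline{D_b}$, and there we define $\gamma'(x)^s$ by the
principal logarithm. The chain rule holds for these powers, since it holds for
real $x$. The \emph{transfer operator} acts on square integrable holomorphic
functions $f:\D\to V$ by
\[
\LL_sf(x)=\sum_{a\in\A,\ a\to b}a'(x)^s\rho(a)^{-1}f(ax),\qquad x\in D_b.
\]

\subsection{Selberg zeta functions}

Let $\mathcal P(Y)$ be the set of oriented primitive closed geodesics of $Y$, and
write $\ell(\gamma)$ for the length of $\gamma\in\mathcal P(Y)$. We identify
$\mathcal P(X)$ with the set of primitive conjugacy classes of $\Gamma$. For
$\Re s$ large put
\[
Z_Y(s)=\prod_{\gamma\in\mathcal P(Y)}\prod_{k\geq0}\big(1-e^{-(s+k)\ell(\gamma)}\big).
\]

\begin{thm}[Patterson--Perry \cite{PP}; see {\cite[Thm.~10.1]{Bor}}]\label{thm:PP}
For $Y=X$ or $X_n$, the function $Z_Y$ extends to an entire function. Its zeros
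in $\Re s>0$ are the resonances of $Y$ in that half-plane, with multiplicities.
\end{thm}

For disconnected $X_n$ this is applied to each component. We also quote the
determinant formula, which holds for any finite dimensional unitary
representation $\rho$ with finite image.

\begin{thm}[Jakobson--Naud--Soares {\cite[\S2, Prop.~2.2]{JNS}}]\label{thm:det}
The operator $\LL_s$ is trace class, $\det(1-\LL_s)$ is entire in $s$, and for
$\Re s$ large
\[
\det(1-\LL_s)=\prod_{\gamma\in\mathcal P(X)}\prod_{k\geq0}
\det\big(1-\rho(\gamma)e^{-(s+k)\ell(\gamma)}\big).
\]
\end{thm}

\section{An estimate for derivatives}\label{sec:deriv}

\begin{lem}\label{lem:deriv}
If $\gamma\to b$ and $x\in\overline{D_b}$, then $|\gamma'(x)|\leq C\|\gamma\|^{-2}$.
\end{lem}

\begin{proof}
Let $(c,d)$ be the bottom row of $\gamma$ and put
$j=cx+d=c\,(x-\gamma^{-1}(\infty))$. By \eqref{eq:pingpong}, $x$ and
$\gamma^{-1}(\infty)$ lie in different closed discs, so $|c|\leq C|j|$. Now
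\[
\gamma\binom x1=j\binom{\gamma x}1,\qquad
\gamma\binom10=c\binom{\gamma(\infty)}1,
\]
and $x$, $\gamma x$, $\gamma(\infty)$ lie in the bounded set $\overline\D$. Hence
both columns of $\gamma$ have norm at most $C|j|$. Since $\gamma'(x)=j^{-2}$, the
lemma follows.
\end{proof}

\section{Transfer operators and new resonances}\label{sec:transfer}

\subsection{Zeta functions}

The first step is the usual factorization argument, which goes back to Venkov
and Zograf \cite{VZ}.

\begin{lem}\label{lem:fixed}
If $s$ is a new resonance of $X_n$ with $\Re s>0$, then $\LL_sf=f$ for some
$f\neq0$.
\end{lem}

\begin{proof}
The primitive closed geodesics of $X_n$ above $\gamma\in\mathcal P(X)$ correspond
to the cycles of $\phi_n(\gamma)$, and a cycle of length $m$ gives a geodesic of
length $m\ell(\gamma)$. The product of $1-z^m$ over these cycles is
$(1-z)\det(1-z\rho(\gamma))$. Taking $z=e^{-(s+k)\ell(\gamma)}$ and using Theorem
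\ref{thm:det}, we get $Z_{X_n}(s)=Z_X(s)\det(1-\LL_s)$ for $\Re s$ large, and
hence for all $s$. By Theorem \ref{thm:PP}, the determinant vanishes at a new
resonance with $\Re s>0$, so $1$ is an eigenvalue of $\LL_s$.
\end{proof}

\subsection{An integral kernel}

Fix $R\geq1$. Let $W(R)$ be the set of $\gamma\in\Gamma$ such that
$\|\gamma\|^2>R$, while every proper suffix $g$ of $\gamma$ has $\|g\|^2\leq R$.
Each such $\gamma$ is a letter followed by a word $g$ with $\|g\|^2\leq R$, so
\eqref{eq:growth} gives
\begin{equation}\label{eq:W}
|W(R)|\leq C_\eta R^{\delta+\eta},\qquad
|\gamma|\leq C(1+\log R)\quad\text{for }\gamma\in W(R).
\end{equation}
For $x\in\partial D_b$ and $z\in\partial\D$ define
\begin{equation}\label{eq:kernel}
K_s(x,z)=\frac1{2\pi i}\sum_{\gamma\in W(R),\ \gamma\to b}
\frac{\gamma'(x)^s}{z-\gamma x}\,\rho(\gamma)^{-1}\in\operatorname{End}(V),
\end{equation}
and, with $\|\cdot\|_\HS$ the Hilbert--Schmidt norm on $\operatorname{End}(V)$, put
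\[
I(s)=\int_{\partial\D}\int_{\partial\D}\|K_s(x,z)\|_\HS^2\,|dx|\,|dz|.
\]

\begin{prop}\label{prop:detect}
If $s$ is a new resonance of $X_n$ with $\Re s>0$, then $I(s)\geq1$.
\end{prop}

\begin{proof}
Take $f=\LL_sf$ from Lemma \ref{lem:fixed}. By \eqref{eq:pingpong}, $\LL_sf$
extends holomorphically to a neighborhood of $\overline\D$, and so $f$ does too.
Let $x\in\partial D_b$. The equation $f=\LL_sf$ writes $f(x)$ as a sum of terms
\[
T_\gamma=\gamma'(x)^s\rho(\gamma)^{-1}f(\gamma x),
\]
one for each letter $\gamma\to b$. For any word $\gamma\to b$, the same equation
at the point $\gamma x$ gives $T_\gamma=\sum_aT_{a\gamma}$, where $a$ runs over
the letters for which $a\gamma$ is reduced. Make this substitution repeatedly in
every term with $\|\gamma\|^2\leq R$. There are finitely many such $\gamma$ and
each arises at most once, so the process stops, leaving
\[
f(x)=\sum_{\gamma\in W(R),\ \gamma\to b}T_\gamma
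=\int_{\partial\D}K_s(x,z)f(z)\,dz.
\]
The second equality is Cauchy's formula for $f(\gamma x)$; the circles that do
not surround $\gamma x$ contribute zero. By the Cauchy--Schwarz inequality,
\[
\int_{\partial\D}\|f(x)\|^2|dx|\leq I(s)\int_{\partial\D}\|f(z)\|^2|dz|.
\]
As $f\neq0$, the maximum principle shows that the integral is nonzero.
\end{proof}

\section{The expectation of the Hilbert--Schmidt norm}\label{sec:prob}

\subsection{Statement of the probabilistic estimate}

This section involves no geometry. Throughout it, $L\geq1$ is an integer and
$W\subset\Gamma$ is any set of words of length at most $L$.

\begin{prop}\label{prop:moment}
For any non-random complex numbers $\lambda_\gamma$ with $|\lambda_\gamma|\leq1$,
\[
\E\,\Big\|\sum_{\gamma\in W}\lambda_\gamma\,\rho(\gamma)^{-1}\Big\|_\HS^2
\leq2^{10}L^4\Big(n|W|+\frac{|W|^2}{n}\Big).
\]
\end{prop}

Call $g\in\Gamma$ a \emph{power} if $g=h^q$ for some $h\in\Gamma$ and $q\geq2$.
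In particular the identity is a power.

\subsection{The expected number of fixed points of a word}\label{subsec:trace}

\begin{lem}[Broder--Shamir]\label{lem:BS}
If $g\in\Gamma$ is not a power, then $\E\fix(g)\leq1+4|g|^4/n$.
\end{lem}

\begin{proof}
After conjugating, we may assume that $g=a_k\cdots a_1$ is cyclically reduced. We
may also assume $k\leq n/2$, since otherwise $4k^4/n\geq n$. Put $x_0=1$ and
$x_j=\phi_n(a_j)x_{j-1}$. By symmetry, $\E\fix(g)=n\,\Prob(x_k=1)$.

Reveal $x_1,\dots,x_k$ in order. Step $j$ reveals the value of $\phi_n(a_j)$ at
$x_{j-1}$, and with it the value of $\phi_n(a_j^{-1})$ at $x_j$. Call the step
\emph{free} if this value had not been revealed before. Given the past, the
endpoint of a free step is uniform on a set of at least $n-k$ points. Call a free
step a \emph{coincidence} if $x_j\in\{x_0,\dots,x_{j-1}\}$. Then
\begin{equation}\label{eq:two}
\Prob(\text{at least two coincidences})
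\leq\binom k2\Big(\frac k{n-k}\Big)^2\leq\frac{2k^4}{n^2}.
\end{equation}

Suppose that $x_k=1$ and that there is at most one coincidence. Consider the
graph on the set $\{x_0,\dots,x_k\}$ with one edge for each free step $j$, read
as $a_j$ from $x_{j-1}$ to $x_j$ and as $a_j^{-1}$ in reverse. The other steps run
along existing edges. Each free step that is not a coincidence adds a vertex, so
the graph has no more edges than vertices. The trajectory is a closed walk that
uses every edge. It never backtracks, even at its base point, because $g$ is
cyclically reduced. So all degrees are at least $2$, with loops counted twice.
Hence all degrees equal $2$, the graph is a cycle, and the walk goes around it
$q$ times in one direction. As $g$ is not a power, $q=1$. Thus the last step uses
a new edge: it is free and ends at $1$. This has probability at most $1/(n-k)$.

Adding \eqref{eq:two}, we obtain
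\[
\E\fix(g)\leq\frac n{n-k}+\frac{2k^4}n\leq1+\frac{4k^4}n.\qedhere
\]
\end{proof}

\subsection{Counting pairs that give a power}\label{subsec:powers}

\begin{lem}\label{lem:pairs}
There are at most $4L^3|W|$ pairs $(u,v)\in W\times W$ for which $uv^{-1}$ is a
power.
\end{lem}

\begin{proof}
Exchanging $u$ and $v$ inverts $g=uv^{-1}$. So it is enough to show that each $u$
occurs in at most $2L^3$ such pairs with $|v|\leq|u|$.

If $v\neq u$, the reduced word of $g$ has the form $wh^qw^{-1}$, with $h$
nontrivial and cyclically reduced and $q\geq2$. The word $wh$ lies in the first
half of $g$, since $|g|=2|w|+q|h|$. The first half of $g$ is a prefix of $u$,
since $u$ and $v^{-1}$ lose equally many letters to cancellation and
$|u|\geq|v|$. Therefore $u$ and the three integers
\[
0\leq|w|\leq L-1,\qquad1\leq|h|\leq L,\qquad2\leq q\leq2L
\]
determine $g$, and hence $v=g^{-1}u$. Including $v=u$, there are at most
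$L^2(2L-1)+1\leq2L^3$ possibilities.
\end{proof}

\subsection{Proof of Proposition \ref{prop:moment}}

Suppose first that all $\lambda_\gamma\in[0,1]$. By \eqref{eq:char}, the
expectation in question equals
\[
\sum_{u,v\in W}\lambda_u\lambda_v\big(\E\fix(uv^{-1})-1\big).
\]
The weights $\lambda_u\lambda_v$ are nonnegative, so we may replace each bracket
by an upper bound. We use $n$ when $uv^{-1}$ is a power, and Lemma \ref{lem:BS}
otherwise. By Lemma \ref{lem:pairs}, the sum is at most
\[
4L^3|W|\cdot n+|W|^2\cdot\frac{4(2L)^4}n
\leq2^6L^4\Big(n|W|+\frac{|W|^2}n\Big).
\]
In general, write $\lambda_\gamma=\sum_{j=0}^3i^j\lambda_{\gamma,j}$ with
$\lambda_{\gamma,j}\in[0,1]$. The triangle inequality for the norm
$(\E\|\cdot\|_\HS^2)^{1/2}$ shows that this costs a factor of at most $2^4$.
\qed

\section{Proof of Theorem \ref{thm:main} and Corollary \ref{cor:L2}}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
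We may assume $\epsilon\leq1$. Put $\eta=\epsilon\delta/9$ and $R=n^{2/\delta}$,
and let
\[
\Omega=\{\,s:\ \sigma_0-\eta\leq\Re s\leq\delta+\eta,\ |\Im s|\leq H+\eta\,\}.
\]
Note that $0<\Re s<2$ on $\Omega$.

Let $s\in\Omega$. In \eqref{eq:kernel} we have $|\gamma'(x)|\leq C/R$ by Lemma
\ref{lem:deriv}, and $|\arg\gamma'(x)|<\pi$. Also
$|z-\gamma x|\geq\operatorname{dist}(E,\partial\D)>0$ by \eqref{eq:pingpong}. So
the coefficients of the $\rho(\gamma)^{-1}$, which are not random, have modulus at
most $Ce^{\pi|\Im s|}R^{-(\sigma_0-\eta)}$. By \eqref{eq:W}, the words involved
have length at most $C\log n$, and there are at most $Cn^{2+2\eta/\delta}$ of
them. Applying Proposition \ref{prop:moment} for each $(x,z)$ and integrating
gives
\begin{equation}\label{eq:EI}
\begin{aligned}
\E\,I(s)&\leq Ce^{2\pi|\Im s|}\,n^{-4(\sigma_0-\eta)/\delta}\,(\log n)^4
\big(n^{3+2\eta/\delta}+n^{3+4\eta/\delta}\big)\\
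&\leq Ce^{2\pi|\Im s|}\,n^{3-\frac{4\sigma_0}\delta+\epsilon}.
\end{aligned}
\end{equation}

Now suppose that $X_n$ has a new resonance $s_0\in\Rect(\sigma_0,H)$. The disc of
radius $\eta$ about $s_0$ lies in $\Omega$, and $K_s(x,z)$ is holomorphic in $s$.
Proposition \ref{prop:detect} and the mean value inequality therefore give
\[
1\leq I(s_0)\leq\frac1{\pi\eta^2}\int_\Omega I(s)\,dm(s),
\]
where $m$ is Lebesgue measure. The right side does not involve $s_0$. By Markov's
inequality and \eqref{eq:EI}, the probability that such an $s_0$ exists is at most
\[
\frac1{\pi\eta^2}\int_\Omega\E\,I(s)\,dm(s)
\leq Ce^{2\pi H}n^{3-\frac{4\sigma_0}\delta+\epsilon}.
\]
Since $\sigma_0>\frac34\delta$, the exponent of $n$ is negative when $\epsilon$
is small. This gives the last assertion.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:L2}]
Both Laplacians have continuous spectrum $[\frac14,\infty)$ with no embedded
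eigenvalues. The rest of the spectrum consists of the eigenvalues $s(1-s)$, where
$s\in(\frac12,\delta]$ is a resonance, and the multiplicities agree \cite{Bor}.
If such an eigenvalue is at most $\sigma_0(1-\sigma_0)$, then $s\geq\sigma_0$, so
$s\in\Rect(\sigma_0,1)$. Now apply Theorem \ref{thm:main}.
\end{proof}

\end{document}
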